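# On the Asymmetric α-Stability of Balanced Boolean Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which balanced Boolean function $f$ on the discrete cube maximizes $\mathbb E[(T_\rho f)^\alpha]$, where $T_\rho$ is the noise operator? Yu conjectured that dictators do so for every $\rho$ and every $\alpha$ up to 9. The symmetrized conjecture has recently been proved, but the asymmetric one was known only up to $\alpha=3$. We prove it up to $\alpha=5$, for all correlations and all dimensions, and show that dictators are the only maximizers. For $\rho\le 1/6$ we reach $\alpha=9$. The main new ingredient is an inequality showing that the even part of a Boolean function reduces its possible level-1 Fourier weight. The proofs use Fourier analysis, hypercontractivity and a short table of polynomial evaluations.

## 1 Introduction

Let $\mathbf X$ be uniform on $\{-1,1\}^n$ and let $\rho\in[0,1]$. Put $p=\frac{1+\rho}2$ and $q=\frac{1-\rho}2$. Obtain $\mathbf Y$ by flipping each coordinate of $\mathbf X$ independently with probability $q$, and set $T_\rho f(\mathbf x)=\mathbb E[f(\mathbf Y)\mid \mathbf X=\mathbf x]$. A function $f:\{-1,1\}^n\to\{0,1\}$ is *balanced* if $\mathbb Ef=1/2$. It is a *dictator* if $f=(1\pm x_i)/2$ for some $i$.

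**Definition 1.** For $\alpha>1$, the *asymmetric* and *symmetric $\alpha$-stabilities* of $f$ are
$$\mathbb E[(T_\rho f)^\alpha]\qquad\text{and}\qquad \mathbb E[(T_\rho f)^\alpha+(1-T_\rho f)^\alpha].$$
For $\alpha=1$, the power $t^\alpha$ is replaced by $t\ln t$.

For an integer $\alpha$, the asymmetric stability is the probability that $\alpha$ players all output 1 when they apply $f$ to independent noisy copies of $\mathbf X$. The symmetric stability is the probability that they agree.

**Conjecture 1** (Yu [1, Conjecture 1]). For $\rho\in[0,1]$ and $\alpha\in[1,9]$, dictators maximize the asymmetric $\alpha$-stability among balanced Boolean functions.

Applied to $f$ and $1-f$, this statement implies its symmetric counterpart. No implication in the other direction is known. Both statements fail at $\alpha=10$ [2].

Let $\alpha_{\max}$ be the largest exponent at which dictators maximize the asymmetric stability for all $n$ and $\rho$. In [1], Yu proved $\alpha_{\max}\ge3$, and proved the symmetric statement for $\alpha\in[2,5]$.

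### 1.1 Our Contributions

**Theorem 1.** Let $\alpha\in[2,5]$ and $\rho\in[0,1]$. Every balanced Boolean function $f$ satisfies
$$\mathbb E[(T_\rho f)^\alpha]\le\frac{p^\alpha+q^\alpha}{2}.\tag{1}$$
If $0<\rho<1$, equality holds only for dictators. In particular, $\alpha_{\max}\ge5$.

**Theorem 2.** For $0<\rho\le1/6$, the conclusions of Theorem 1 hold for all $\alpha\in[2,9]$.

Theorem 1 is new for $3<\alpha\le5$, which includes the cases of four and five players. It removes the symmetrization from the whole range $[2,5]$ of [1, Theorem 1]. Together with the result of [3] for $\alpha\in[1,2)$, it establishes Conjecture 1 on $[1,5]$.

We do not prove the full conjecture. The case $5<\alpha\le9$, $\rho>1/6$ is not settled here.

### 1.2 Related Works

The case $\alpha=2$ is due to Witsenhausen [4]. Mossel and O'Donnell [2] introduced the symmetric problem for integer exponents, and Li and Médard [5] studied real exponents. The symmetric case $\alpha=1$ is the balanced form of the Courtade–Kumar conjecture [6], which was proved in 2026; see, for example, [7–9].

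Yu [3] settled the asymmetric problem for $\alpha\in[1,2)$, along with its analogue for $\alpha\in[7/8,1)$, using kernel estimates from [10]. Javanmard, Mirrokni and Woodruff [11] gave a computer-assisted proof of the symmetric conjecture on $[1/2,9]$. The endpoint $1/2$ was also obtained in [12]. To our knowledge, $\alpha_{\max}\ge3$ has remained the best asymmetric bound. Our proofs use none of these recent theorems.

Several ideas below come from earlier work.

- Bounding stability through quadratic Fourier constraints linking $f$ and $T_\rho f$ is the method of [1].
- Treating a neighborhood of the dictators separately, by applying hypercontractivity to sections, is from [13]; see also [3].
- Level-1 bounds in terms of the largest Fourier coefficient appear in [1, 3]. In particular, [3] proves the bound $3/4$ for sign functions whose level-1 coefficients are at most $0.46$ in absolute value.
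- Fourier–Khintchine, cosine and even-degree estimates are among the tools of [11].
- The passage between exponents is due to Barnes and Özgür [14].

Our additions are the joint bound on the level-1 weight and the even part (Proposition 1), and a pointwise inequality on antipodal pairs that exploits it (Proposition 2).

### 1.3 Organization

Section 2 states the intermediate results and deduces Theorems 1 and 2. Sections 3–6 contain the proofs of the intermediate results.

## 2 Main Results

We work with $g=2f-1$ and write
$$u=T_\rho g,\qquad s=\rho^2,\qquad D_\alpha(\rho)=\tfrac12\big[(1+\rho)^\alpha+(1-\rho)^\alpha\big].$$
Then (1) reads $\mathbb E(1+u)^\alpha\le D_\alpha(\rho)$, and $D_5=1+10s+5s^2$.

For a function $F$ on the cube, $\mathbf W_r[F]$ is its Fourier weight at degree $r$. Its odd and even parts are
$$F_{\rm o}(\mathbf x)=\tfrac12\big(F(\mathbf x)-F(-\mathbf x)\big),\qquad F_{\rm e}=F-F_{\rm o}.$$
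They carry the odd and the even degrees, respectively. We use the hypercontractive inequality [15, Chapters 9–10]:
$$\|T_\rho F\|_\alpha\le\|F\|_{1+(\alpha-1)\rho^2}\qquad(\alpha\ge1).\tag{2}$$

Until Section 2.3, $g$ is balanced and increasing, and its largest level-1 coefficient is $\beta=\hat g_{\{1\}}$. Put
$$\delta=\frac{1-\beta}2,\qquad W=\mathbf W_1[g],\qquad \mu=\mathbb E g_{\rm e}^2=\mathbb P\big(g(\mathbf X)=g(-\mathbf X)\big).$$
At each point, exactly one of $g_{\rm o},g_{\rm e}$ is nonzero, and it equals $\pm1$.

### 2.1 Two General Bounds

For odd $g$, the two stabilities differ only by a factor of 2. The difficulty therefore lies in the even part. Our first bound shows that this part costs level-1 weight.

**Proposition 1.** We have $\mu\le1/2$ and
$$W+\mu/2\le1-\beta(1-\beta).$$
If $\beta\le1/2$, then $W+\mu/2\le19/25$.

Majority on three bits shows that $19/25$ cannot be lowered below $3/4$.

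The second bound converts such information into a stability estimate. Call $(l,k,\kappa,\tau)$ *admissible* if $k,\kappa>0$, $0<\tau<1$, and for some real $l'$,
$$(1+t)^5\le l+l't+kt^2+2\kappa(t-\tau)_+^2\qquad(-1\le t\le1).\tag{3}$$
Given also $\lambda\ge1$ and $a\ge0$, define
$$C_1=\kappa(1+1/\lambda),\qquad C_2=\kappa(1+\lambda),\qquad N=(k+C_1)\rho^2-2aC_1\rho,$$
$$d=\frac{(k+C_2)\rho^2}{2C_2},\qquad c=(d-a)_+ .$$
Let $\theta=1$ if $2\lambda c\le(\lambda-1)(1-\tau)$, and $\theta=2$ otherwise.

**Proposition 2.** Suppose that $(l,k,\kappa,\tau)$ is admissible, $W+\mu/2\le\omega$, and
$$\rho^3\le\frac{2aC_1}{k+C_1}\le\rho.\tag{4}$$
Then $\mathbb E(1+u)^5\le\Gamma(\rho,\mu)$, where
$$\Gamma(\rho,\mu)=l+N\Big(\omega-\frac\mu2\Big)+(1-\mu)C_1a^2+C_2(a-\tau)^2+\mu\big[C_2d^2+\theta\kappa(1-\tau)c\big].\tag{5}$$

### 2.2 Functions Near and Far from Dictators

Let $\delta_0=1/6$ if $\rho\le0.64$, and $\delta_0=1/5$ otherwise. Consider the inequality
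$$\mathbb E(1+u)^\alpha<D_\alpha(\rho)\quad\text{for }\alpha=5,\ 0<\rho<1,\quad\text{and for }\alpha=9,\ 0<\rho\le\tfrac16.\tag{6}$$

**Theorem 3.** If $0<\delta\le\delta_0$, then (6) holds.

**Theorem 4.** If $\delta>\delta_0$, then (6) holds.

### 2.3 Proof of Theorems 1 and 2

The cases $\rho\in\{0,1\}$ are trivial. Let $0<\rho<1$, and let $g$ be balanced and not a dictator.

We first remove the monotonicity assumption by the standard sorting argument [5, 6]. Write $g=h+x_i\eta$, where $h$ and $\eta$ do not depend on $x_i$. Sorting along coordinate $i$ replaces $g$ by $h+x_i|\eta|$. Since $|T_\rho\eta|\le T_\rho|\eta|$, convexity shows that this does not decrease $\mathbb E(1+u)^\alpha$. Sorting along every coordinate gives an increasing balanced function.

If this function is not a dictator, Theorems 3 and 4 give (6) for $g$. Otherwise, consider the step at which a dictator first appears. Just before it, the function has the form $x_i\eta$ with $\eta$ nonconstant and $\pm1$-valued. Its image under $T_\rho$ is $\rho x_iT_\rho\eta$ with $|T_\rho\eta|<1$, so (6) holds again.

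It remains to pass to smaller exponents, as in [14]. Let
$$F(\alpha)=\mathbb E(1+u)^\alpha-D_\alpha(\rho).$$
This is an exponential sum in $\alpha$ with at most two negative coefficients. By Descartes' rule for exponential sums, its number of real zeros, with multiplicity, is at most the number of sign changes of the coefficients ordered by base. That number is at most four.

We have $F(0)=F(1)=0$, and $F(2)<0$ by Parseval's identity. By (6), $F(\alpha_0)<0$, where $\alpha_0$ is 5 or 9 as appropriate. Suppose that $F\ge0$ somewhere in $(2,\alpha_0)$. Then $F$ has four zeros in $[0,\alpha_0)$, so its coefficients have the sign pattern $+,-,+,-,+$. Hence $F$ is eventually positive and has a fifth zero, a contradiction. ∎

## 3 Proof of Proposition 1

The functions $f(\mathbf x)$ and $1-f(-\mathbf x)$ are increasing and balanced. By Harris' inequality they are positively correlated, so $\mathbb P(g_{\rm e}=1)\le1/4$. Since $\mathbb Eg_{\rm e}=0$, this gives $\mu\le1/2$.

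Define subsets of $\{-1,1\}^{n-1}$ by
$$A=\{g(1,\cdot)=-1\},\qquad B=\{g(-1,\cdot)=1\}.\tag{7}$$
They are disjoint and each has measure $\delta$. We have $g=h+x_1\eta$ with $h=1_B-1_A$ and $\eta=1-|h|$. The triangle inequality gives $|\eta_{\rm o}|\le|h_{\rm e}|$, so
$$\mu=\|h_{\rm e}\|_2^2+\|\eta_{\rm o}\|_2^2\le2\|h_{\rm e}\|_2^2 .$$
Also $W\le\beta^2+\|h_{\rm o}\|_2^2$. Therefore
$$W+\mu/2\le\beta^2+\|h\|_2^2=\beta^2+1-\beta .$$

For the last assertion we use the scalar inequality
$$\max\{2|y|,\tfrac12\}\le y^2+0.76-0.26\cos\pi y\qquad(y\in\mathbb R).\tag{8}$$
The right side is clearly at least $1/2$. With $z=|y|-1$, the remaining claim is $z^2+0.26\cos\pi z\ge0.24$. This is clear if $z^2\ge1/2$. If $x=z^2\le1/2$, the degree-six Taylor lower bound for the cosine gives
$$\begin{aligned}z^2+0.26\cos\pi z-0.24&\ge0.02-0.2831x+1.0552x^2-0.3472x^3\\&\ge(x-0.1444)^2(0.9549-0.3472x)\ge0.\end{aligned}$$

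Let $\ell=\sum_i\hat g_{\{i\}}x_i$, so that $\mathbb E[g_{\rm o}\ell]=\mathbb E\ell^2=W$. By (8),
$$2W+\frac\mu2=\mathbb E\Big[2g_{\rm o}\ell+\frac{g_{\rm e}^2}2\Big]\le W+0.76-0.26\prod_i\cos(\pi\hat g_{\{i\}}).$$
The product is nonnegative when $\beta\le1/2$. ∎

## 4 Proof of Proposition 2

Put $U=1-\tau$, and for $y\ge0$ let
$$R(y,t)=(t+y)_+^2+(t-y)_+^2 .$$

**Lemma 1.** Let $\lambda\ge1$ and $y\ge0$.

1. For $a\ge0$, we have $R(y,t)\le(1+1/\lambda)(y-a)^2+(1+\lambda)(t+a)^2$.
2. For $c\ge0$ and $t+y\le U$, we have $R(y,t)\le(1+1/\lambda)y^2+(1+\lambda)(t-c)^2+2\theta Uc$.

*Proof.* Statement 1 is the Cauchy–Schwarz inequality if $t\le y$. If $t>y$, then $R=2y^2+2t^2$, and the right side exceeds this by at least
$$(\lambda-1)t^2-(1-1/\lambda)y^2+2a\big[(1+\lambda)t-(1+1/\lambda)y\big]\ge0 .$$

For Statement 2, note that $z_+^2\le(z-c)_+^2+2Uc$ whenever $z\le U$. Apply this to each nonzero term of $R$, and then use Statement 1 with $a=0$. This proves the claim with $\theta=2$ in general, and with $\theta=1$ when $t\le y$.

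Now suppose that $t>y$ and $2\lambda c\le(\lambda-1)U$. We must bound
$$Z=(1-1/\lambda)y^2+2t^2-(1+\lambda)(t-c)^2$$
by $2Uc$. As $Z$ is nondecreasing in $y$, we may take $y=\min\{t,U-t\}$. The case $y=t$ has been treated. On the segment $y=U-t$, $t\ge U/2$, the function $Z$ is concave in $t$. Its derivative at $t=U/2$ is
$$(1+\lambda)\big[2c-(\lambda-1)U/\lambda\big]\le0 .$$
So its maximum on the segment is at $y=t=U/2$, which has also been treated. ∎

Write $o=T_\rho g_{\rm o}$ and $e=T_\rho g_{\rm e}$, so that $u(\pm\mathbf x)=e(\mathbf x)\pm o(\mathbf x)$. Averaging (3) over antipodal pairs gives
$$\mathbb E(1+u)^5\le l+k\,\mathbb E[o^2+e^2]+\kappa\,\mathbb E R(|o|,e-\tau).\tag{9}$$
We claim that, pointwise,
$$\kappa R(|o|,e-\tau)\le C_1(o-ag_{\rm o})^2+C_2(e-\tau+a-dg_{\rm e})^2+2\theta\kappa Uc\,1\{g_{\rm e}=1\}.\tag{10}$$
There are three cases.

- If $g_{\rm e}=0$, use Statement 1 and $(o-ag_{\rm o})^2\ge(|o|-a)^2$.
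- If $g_{\rm e}\ne0$ and $a-dg_{\rm e}\ge0$, use that $R$ is nondecreasing in $t$, followed by Statement 1 with $a=0$.
- If $g_{\rm e}=1$ and $d>a$, use Statement 2. It applies because $e+|o|\le1$.

Insert (10) into (9), and use $\mathbb Ee=\mathbb Eg_{\rm e}=0$ and $\mathbb P(g_{\rm e}=1)=\mu/2$. The terms involving $o$ contribute
$$(k+C_1)\mathbb Eo^2-2aC_1\mathbb E[g_{\rm o}o]=\sum_{r\text{ odd}}\rho^r\big[(k+C_1)\rho^r-2aC_1\big]\mathbf W_r[g]\le NW,$$
by the first inequality in (4). The second inequality in (4) gives $N\ge0$, so $NW\le N(\omega-\mu/2)$. By the choice of $d$, the terms involving $e$ contribute
$$(k+C_2)\big(\mathbb Ee^2-\rho^2\mathbb E[g_{\rm e}e]\big)=(k+C_2)\sum_{r\ge2\text{ even}}\rho^r(\rho^r-\rho^2)\mathbf W_r[g]\le0 .$$
The remaining terms are exactly the other terms of (5). ∎

## 5 Proof of Theorem 3

Let $A$ and $B$ be the sets in (7).

### 5.1 Case of $\rho\le1/2$

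In both cases of (6) we have $(\alpha-1)s\le1$. On the half-cubes $x_1=\pm1$, the function $u$ equals $T_\rho G_\pm$, where
$$G_+=\rho-2p1_A+2q1_B,\qquad G_-=-\rho-2q1_A+2p1_B .$$
These functions have means $\pm\rho\beta$ and variance $(1-\beta)(1+s\beta)$. By (2), $\|T_\rho F\|_\alpha\le\|T_{\sqrt{\alpha-1}\,\rho}F\|_2$. Hence
$$\mathbb E(1+u)^\alpha\le\frac12\sum_\pm\Big[(1\pm\rho\beta)^2+(\alpha-1)s(1-\beta)(1+s\beta)\Big]^{\alpha/2}.\tag{11}$$
Each bracket is convex in $\beta$, so the right side is convex in $\beta$. It equals $D_\alpha$ at $\beta=1$. It therefore suffices to show that it is less than $D_\alpha$ at $\beta=2/3$.

At $\beta=2/3$ the brackets are at most $m\pm4\rho/3$, where $m=1+2s$ for $\alpha=5$ and $m=1+3.17s$ for $\alpha=9$. In the binomial series for the exponent $\alpha/2$, every coefficient of even index greater than $\alpha/2$ is negative.

For $\alpha=5$, the right side of (11) is thus at most $m^{5/2}+\frac{10}3s\,m^{1/2}$. This expression minus $D_5$ is convex in $s$ and vanishes at $s=0$. At $s=1/4$ it is less than $3.777-3.8125<0$.

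For $\alpha=9$ and $s\le1/36$, the right side of (11) is at most
$$m^{9/2}+14s\,m^{5/2}+\tfrac{70}9s^2m^{1/2}\le(1+17s)+17.3s+0.3s<1+36s\le D_9 .$$

### 5.2 A Reduction for $\rho\ge1/2$

Let $\xi=T_\rho1_A$ and $\zeta=T_\rho1_B$. Then $2\,\mathbb E(T_\rho f)^5=\mathbb E\Psi(\xi,\zeta)$, where
$$\Psi(\xi,\zeta)=(p-p\xi+q\zeta)^5+(q-q\xi+p\zeta)^5 .$$
The mixed derivative of $\Psi$ is nonpositive on $[0,1]^2$. Hence
$$\Psi(\xi,\zeta)\le\Psi(\xi,0)+\Psi(0,\zeta)-\Psi(0,0).$$
Put $L=\delta^{-1}\mathbb E[1-(1-\xi)^5]$ and $m_j=\delta^{-1}\mathbb E\zeta^j$. Expanding $\Psi(0,\zeta)$ and using $m_1=1$, we find that it suffices to prove
$$(1+10s+5s^2)(L-m_5)>5(1-s)(1+3s)(1+m_4)+10(1-s)^2(m_2+m_3).\tag{12}$$

The indicator of a set of measure $\delta$ has level-1 weight at most $\delta/2$ [16], since its odd part has squared norm at most $\delta/2$. Parseval's identity and (2) now give
$$\delta^{-1}\mathbb E\xi^2,\ m_2\ \le\ \delta_0+\frac s2+s^2\Big(\frac12-\delta_0\Big),\qquad m_j\le\delta_0^{\,1/\sigma_j-1},\tag{13}$$
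where $\sigma_j=(1+(j-1)s)/j$.

### 5.3 Case of $1/2\le\rho\le0.64$

Here $\delta_0=1/6$. Write $s=1/4+v$ with $0\le v\le0.16$. The first bound in (13) is at most $5/16+0.72v$.

The function $\varphi(t)=(1-(1-t)^5)/t=\sum_{i=0}^4(1-t)^i$ is convex and decreasing on $[0,1]$. Jensen's inequality under the density $\xi/\delta$, followed by the tangent bound at $5/16$, gives
$$L\ge\varphi(5/16+0.72v)\ge2.708-3.67v .$$
The function $6^{1-1/\sigma}$ is convex for $\sigma\le\frac12\ln6$. This range contains $\sigma_3,\sigma_4,\sigma_5$. Checking at $v=0$ and $v=0.16$ therefore gives
$$m_3\le0.167+0.92v,\qquad m_4\le0.1+0.89v,\qquad m_5\le0.069+0.83v .$$
With these bounds, the left side of (12) minus its right side is at least
$$0.14+5.2v-9v^2-26v^3>0 .$$

### 5.4 Case of $0.64<\rho<1$

Here $\delta_0=1/5$. Put $w=1-s\in(0,0.6)$.

For $0\le\gamma\le0.93$ we have $e^{-1.6\gamma}\le(1-0.6\gamma)/(1+\gamma)$. Indeed, the function $1.6\gamma+\ln(1-0.6\gamma)-\ln(1+\gamma)$ vanishes at 0, first increases and then decreases, and is positive at $0.93$. Take $\gamma=1/\sigma_j-1$ and use $\ln5>1.6$. Then (13) gives
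$$m_2\le1-1.1w+0.3w^2,\quad m_3\le1-\tfrac{16}{15}w,\quad m_4\le1-1.2w,\quad m_5\le1-1.28w .\tag{14}$$

To bound $L$, we use two inequalities for $t\in[0,1]$:
$$1-(1-t)^5\ge3.8\,t(1-t),\tag{15}$$
$$1-(1-t)^5\ge3.8(t-t^2+st)+1-0.95(1+s)^2-0.005w.\tag{16}$$
Put $y=1-t$. Inequality (15) reduces to $y^{-1}+y+y^2+y^3\ge2.8$. The left side of this is convex. At $y=0.568$ its value exceeds $2.83$ and its derivative lies in $(0,0.005)$, which proves (15).

Inequality (16) is equivalent to $3.8(y-y_0)^2-y^5\ge-0.005w$, where $y_0=w/2\le0.3$. On $[0,1]$ we have
$$y^5\le y_0^5+5y_0^4(y-y_0)+2(y-y_0)^2 .$$
Hence $3.8(y-y_0)^2-y^5\ge-y_0^5-25y_0^8/7.2\ge-0.005w$, which proves (16).

Apply (15) to $\xi$ outside $A$, and (16) to $\xi$ on $A$. We also have
$$\mathbb E[\xi^2-s1_A\xi]=\sum_r\rho^r(\rho^r-\rho^2)\mathbf W_r[1_A]\le w\delta^2+s(1-\rho)\frac\delta2 .$$
Since $1.9s(1-\rho)=1.9w(1-w)/(1+\rho)\le1.16w(1-w)$, it follows that
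$$L\ge4.8-0.95(2-w)^2-0.005w-0.76w-1.16w(1-w)\ge1+w(1.87+0.2w).$$
By this bound and (14), the left side of (12) minus its right side is at least
$$w\Big(10.4-25.8w+\tfrac{185}{12}w^2-2w^3\Big).$$
The cubic decreases on $[0,0.6]$ and equals $0.038$ at $w=0.6$. This proves (12). ∎

## 6 Proof of Theorem 4

By Proposition 1, $\mu\le1/2$ and $W+\mu/2\le\omega$, where
$$\omega=\tfrac79\quad\text{for }\rho\le0.64,\qquad\omega=\tfrac{19}{25}\quad\text{for }\rho>0.64 .$$

### 6.1 Case of $\rho\le0.32$

Let $x=(\alpha-1)s\le1$. Since $x^2-x^3\le(x-x^3)/2$,
$$\sum_{r\ge1}x^r\mathbf W_r[g]\le xW+x^2\mu+x^3(1-W-\mu)\le\frac{7x+2x^3}9 .$$
By (2), we obtain
$$\mathbb E(1+u)^5\le(1+3.27s)^{5/2}\ \ (s\le0.1024),\qquad \mathbb E(1+u)^9\le(1+6.32s)^{9/2}\ \ (s\le\tfrac1{36}).$$
Subtract $D_5$ from the first bound, and subtract $1+36s+126s^2\le D_9$ from the second. Both differences are convex in $s$ and vanish at $s=0$. At the right endpoints they are less than $2.059-2.076$ and $2.071-2.097$, respectively. This proves (6) in this range, and completes the case $\alpha=9$.

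### 6.2 Five Admissible Quadruples

Let $\Phi(t)=(1+t)^5$, and fix $-1<z'<z<1$. Let $P$ be the quadratic that is tangent to $\Phi$ at $z$ and satisfies $P(1)=32$. Because $\Phi'''\ge0$, the divided difference $\Phi[z,z,t]$ increases with $t$. Hence $P\ge\Phi$ on $[-1,1]$. Put
$$G=P(z')-\Phi(z'),\qquad H=\Phi'(z')-P'(z'),\qquad \tau=z'+\frac{2G}H,\qquad\kappa=\frac{H^2}{8G}.$$
The quadratic $Q(t)=P(t)-2\kappa(t-\tau)^2$ is tangent to $\Phi$ at $z'$. If $z'<\tau<1$, then $Q(\tau)\ge\Phi(\tau)$, and the same argument gives $Q\ge\Phi$ on $[-1,\tau]$. So (3) holds with $l+l't+kt^2=Q(t)$.

Rounding $l,k,\kappa$ up and $\tau$ down preserves (3). This gives quadruples I–IV in Table 1.

**Table 1.** Admissible quadruples.

| | $z'$ | $z$ | $l$ | $k$ | $\kappa$ | $\tau$ |
|---|---|---|---|---|---|---|
| I | −0.35 | 0.25 | 1.205 | 6.336 | 14.426 | 0.1856 |
| II | −0.5 | 0.3 | 1.416 | 4.913 | 16.208 | 0.2057 |
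| III | −0.6 | 0.25 | 1.415 | 3.689 | 15.75 | 0.1577 |
| IV | −0.75 | 0.2 | 1.389 | 2.442 | 15.356 | 0.107 |
| V | | | 23/18 | 23/18 | 529/36 | 1/23 |

For quadruple V, take $Q(t)=\frac{23}{18}(1+t)^2$. This is at least $\Phi(t)$ on $[-1,1/23]$, and
$$Q(t)+\tfrac{529}{18}\big(t-\tfrac1{23}\big)^2-\Phi(t)=(1-t)\big(\tfrac13-\tfrac{14}3t+16t^2+6t^3+t^4\big).$$
For $t\ge0$, the inequality $t^3\ge t^2/4-t/64$ bounds the last factor below by a quadratic with negative discriminant. So V is admissible.

### 6.3 Case of $0.32\le\rho<1$

We apply Proposition 2 with the parameters in Table 2. Rows 1–3 use $\omega=7/9$, and rows 4–9 use $\omega=19/25$. Let
$$\Delta(\rho,\mu)=D_5(\rho)-\Gamma(\rho,\mu).$$
This function is affine in $\mu$, so it suffices to prove $\Delta>0$ for $\mu=0$ and $\mu=1/2$.

**Table 2.** All parameters are exact. The columns headed $\Delta$ give lower bounds at $\mu=0$ and $\mu=1/2$, in that order. The last column bounds $\partial_\rho^2\Delta$ from above on the whole interval, for both values of $\mu$.

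| Row | $[\rho_-,\rho_+]$ | Quadruple | $\lambda$ | $a$ | $\Delta(\rho_-,\cdot)$ | $\Delta(\rho_+,\cdot)$ | $\partial_\rho^2\Delta\le$ |
|---|---|---|---|---|---|---|---|
| 1 | [0.32, 0.50] | I | 6.5 | 0.198 | 0.012, 0.240 | 0.033, 0.024 | 0 |
| 2 | [0.50, 0.58] | II | 4 | 0.246 | 0.020, 0.248 | 0.066, 0.061 | 2 |
| 3 | [0.58, 0.64] | II | 3.2 | 0.263 | 0.015, 0.223 | 0.051, 0.037 | 4 |
| 4 | [0.64, 0.72] | II | 2.5 | 0.288 | 0.016, 0.288 | 0.121, 0.037 | 10 |
| 5 | [0.72, 0.78] | III | 2 | $0.54\rho^2$ | 0.031, 0.271 | 0.163, 0.024 | −19 |
| 6 | [0.78, 0.82] | III | 1.7 | $0.544\rho^2$ | 0.046, 0.229 | 0.117, 0.026 | −21 |
| 7 | [0.82, 0.86] | IV | 1.42 | $0.5\rho^2$ | 0.030, 0.174 | 0.164, 0.030 | −5 |
| 8 | [0.86, 0.92] | V | 1.2 | $0.524\rho^3$ | 0.021, 0.126 | 0.206, 0.011 | −47 |
| 9 | [0.92, 1] | V | 1 | $12\rho^3/23$ | 0.019, 0.079 | 0, 0 | −66 |

We first check the hypotheses. The ratio $2aC_1/(k+C_1)$ in (4) is:

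- approximately $0.287$, $0.396$, $0.427$ and $0.473$ in rows 1–4;
- approximately $0.934\rho^2$, $0.948\rho^2$ and $0.915\rho^2$ in rows 5–7;
- approximately $1.0005\rho^3$ in row 8, and exactly $\rho^3$ in row 9.

So (4) holds in every row. In rows 1–6 we have $c=0$. In rows 7 and 8 we have $0<c<0.052$ and $(\lambda-1)(1-\tau)/(2\lambda)>0.079$, so $\theta=1$. In row 9 we have $c=\frac{12}{23}(\rho^2-\rho^3)$, and $\theta=2$ for $\rho<1$.

In each row, therefore, $\Delta$ is an explicit polynomial in $\rho$ of degree at most six. The listed values follow by substitution into (5). For example, in row 5 at $\rho=0.78$,
$$C_1=23.625,\quad C_2=47.25,\quad N=4.5096\ldots,$$
$$\Gamma(\rho,0)=8.7713\ldots,\quad\Gamma(\rho,\tfrac12)=8.9097\ldots,\quad D_5=8.9347\ldots$$

For the last column, in rows 1–4 direct differentiation gives
$$\partial_\rho^2\Delta\le20+60\rho^2-2(k+C_1)\omega .$$
In rows 5–8, $\Delta(\rho,\frac12)-\Delta(\rho,0)$ is concave. Up to rounding, $\partial_\rho^2\Delta(\rho,0)$ equals, respectively,
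$$-5.42+116.35\rho-188.01\rho^2,\qquad-9.04+124.10\rho-179.85\rho^2,$$
$$-15.54+119.34\rho-130.00\rho^2,\qquad-22.89+8.84\rho+317.48\rho^2-488.20\rho^4 .$$
Each of these decreases on its interval. In row 9,
$$\Gamma=\tfrac43+\tfrac{92}3\omega(\rho^2-\rho^4)-\tfrac43\rho^3+16\rho^6+\mu\big(-\tfrac23\rho^2-\tfrac{44}3\rho^3+\tfrac{70}3\rho^4-8\rho^6\big).$$
Thus $\Delta(1,\mu)=0$, and for both values of $\mu$ the second derivative of $\Delta$ is largest at $\rho=0.92$.

In rows 1 and 5–9, $\Delta$ is concave in $\rho$. The endpoint values then show that $\Delta>0$ throughout these rows, except at $\rho=1$. In rows 2–4, $\Delta$ is at least its smaller endpoint value minus $10(0.08)^2/8=0.008$, so it is positive there as well.

Hence $\mathbb E(1+u)^5<D_5(\rho)$ for $0.32\le\rho<1$. This completes the proof of Theorem 4. ∎
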